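# On the strong scintillation law for waves in turbulent media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the scintillation index of a plane or spherical wave approaches its saturation value, in the white-noise paraxial model with a power-law spectrum. We prove that the excess of the index over one is asymptotically twice the single scattering variance. For Kolmogorov turbulence this establishes the laws $1+0.86\,\sigma_R^{-4/5}$ and $1+2.73\,\sigma_R^{-4/5}$, which go back to formal calculations of the 1970s, and their analogue with an inner scale. The next correction is shown to be positive and of the order of the square of the first. We also find a different law for rough media, where the excess is produced near the ends of the path.

## 1 Introduction

The intensity $I$ of a wave that crosses a turbulent medium fluctuates, and the usual measure of this effect is the scintillation index $\sigma_I^2=\mathrm{Var}(I)/(\mathbb EI)^2$. First order perturbation theory gives the Rytov variance $\sigma_R^2$, which grows without bound with the distance. The measured index instead reaches a maximum and then decreases slowly. For a plane wave in Kolmogorov turbulence, the accepted description of this decrease is

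$$\sigma_I^2\approx1+0.86\,(\sigma_R^2)^{-2/5},\qquad \sigma_R^2\to\infty .\tag{1.1}$$

Laws of this form were found by Gochelashvili, Shishov and their collaborators, by formal iteration of the fourth moment equation [11, 17]. They were recovered with path integrals [7, 19] and diagrams [13], were extended to media with an inner scale [8], and are now standard [1, Chapter 9]. These derivations do not bound the neglected terms. The question matters in practice: the simulations of Flatté and Gerber [9] gave exponents markedly different from the predicted ones, with and without an inner scale.

The closest rigorous results concern the limiting value of the index. Garnier and Sølna [10] solved the fourth moment equation in a weak coupling scaling. Bal and Nair [2] treated all moments in that scaling and proved convergence to a Gaussian field; see also [12]. These works assume an integrable spectrum, which excludes Kolmogorov's, and they do not identify the correction to saturation. To our knowledge (1.1) has not been proved.

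Our starting point is the work of Bal, Pinaud and Ryzhik [4] on imaging functionals; see also [3]. They compute the variance of a quadratic functional of the wave from one scattering event off the damped mean field. They also separate short from long scattering times, and find that the dominant range changes with the singularity of the spectrum. In [4], single scattering is a modelling assumption. It cannot hold for the pointwise intensity, whose variance is of order one. We prove that it becomes asymptotically exact once an exchange symmetry is factored out, although the total scattering cross section is infinite. This gives (1.1), and the competition between short and long times gives a transition in the exponent.

The transport form of the fourth moment equation, and the factor two due to the symmetry, belong to the formal theory. Our contribution is an exact decomposition of the fourth moment and the control of all its other terms. For this we adapt Nash's decay argument [16], a multiplier of Morawetz type [14, 15], and wave packet estimates [5, 18].

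Section 2 contains the model and the results, and Section 3 the decomposition. Sections 4 and 5 state the estimates on multiple scattering and on the remainder. The proofs are collected in Section 6, and Section 7 concludes.

## 2 Setting and main results

### 2.1 Wave propagation and the fourth moment

The field $u(z,x)$, $x\in\mathbb R^2$, solves the Itô–Schrödinger equation [6]

$$du=\tfrac i2\Delta u\,dz+iu\circ dB(z,x).$$

Here $B$ is a real Gaussian field, Brownian in $z$, with $\mathbb E|B(z,x+y)-B(z,x)|^2=z\psi(y)$, where

$$\psi(y)=2\int(1-\cos k\cdot y)\,\nu(k)\,dk,\qquad \nu(k)=\frac{c_\alpha\Theta(|k|)}{|k|^{2+\alpha}},\qquad c_\alpha=\frac{\alpha2^{\alpha-2}\Gamma(1+\alpha/2)}{\pi\,\Gamma(1-\alpha/2)} .$$

Kolmogorov turbulence corresponds to $\alpha=5/3$. We consider two classes of media.

* **(H1) No inner scale.** $\Theta\equiv1$ and $0<\alpha<2$, so that $\psi(y)=|y|^\alpha$. We set $\gamma=\alpha$ and $\mu=1$.
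* **(H2) Inner scale.** $\Theta\ge0$ is Lipschitz and rapidly decreasing, $\Theta(0)=1$, and $1<\alpha<2$. We set $\gamma=2$ and $\mu=\frac12\int|k|^2\nu$, so that $\psi(y)=\mu|y|^2+O(|y|^4)$.

In both cases $\psi(y)\asymp\min(|y|^\gamma,|y|^\alpha)$, where $\asymp$ denotes two-sided bounds up to positive constants. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and

$$g(k,y)=2(1-\cos k\cdot y)\,\nu(k),\qquad F(x,y)=\int(1-\cos k\cdot x)\,g(k,y)\,dk .$$

Thus $\int g(k,y)dk=\psi(y)$, $0\le F\le2\psi(y)$, and $F(x,y)=F(y,x)$.

A *cut-off spectrum* is an even integrable function $\nu^\circ$ with $0\le\nu^\circ\le\nu$, such as a spectrum with a finite outer scale. For such a spectrum, the fourth moment of $u$ at the vertices of a parallelogram with sides $x,y$ is governed by the classical equation [10, 17]

$$\partial_zM=i\nabla_x\cdot\nabla_yM-FM,\tag{2.1}$$

with $\nu^\circ$ in place of $\nu$. We treat two sources.

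* **Plane wave,** $u(0)=1$. The mean intensity is $1$ and the fourth moment is $M$, with $M(0)=1$. We set $\rho(z)=1$.
* **Spherical wave,** $u(0)=\delta$. The mean intensity is $(2\pi z)^{-2}$ and the fourth moment is $(2\pi)^{-4}z^{-2}M$, with $M(0)=(2\pi)^2\delta(x)\delta(y)$. We set $\rho(z)=z^{-2}$.

For both sources,

$$1+\sigma_I^2(z)=M(z,0,0)/\rho(z).\tag{2.2}$$

We take (2.1)–(2.2) as the model. Lemma 3.2 shows that (2.2) has a finite limit as $\nu^\circ\to\nu$ pointwise, independent of the cut-offs. This limit is the scintillation index of the medium $\nu$.

### 2.2 Results

The *single scattering variance* is

$$V(z)=\int_0^z\!\!\int g(k,\bar tk)\,e^{-\mathcal A(t,\bar tk)}\,dk\,dt,\tag{2.3}$$

where

$$\begin{aligned}
&\bar t=z-t,&&\mathcal A(t,y)=t\psi(y)+(z-t)\textstyle\int_0^1\psi(\tau y)d\tau&&\text{(plane wave)},\\
&\bar t=t(z-t)/z,&&\mathcal A(t,y)=z\textstyle\int_0^1\psi(\tau y)d\tau&&\text{(spherical wave)}.
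\end{aligned}$$

Without the damping $e^{-\mathcal A}$, the plane wave expression is the Rytov variance. We use the following notation.

| Symbol | Meaning |
|---|---|
| $\ell(t)=\max(t^{-1/\alpha},t^{-1/\gamma})$ | coherence length at distance $t$ |
| $\Xi(t)$, $t\ge1$ | $1$ under (H1), and $t^{\delta_0}$ with $\delta_0=(\alpha-1)/4$ under (H2) |
| $b$ | $2-\alpha$ if $\alpha>1$, and $3/4$ if $\alpha\le1$ |

**Theorem 2.1.** *Assume (H1) or (H2). For both sources and $z\ge4$, with $\ell=\ell(z)$ and $\Xi=\Xi(z)$,*

$$-C\,\Xi^2\ell^4\le\sigma_I^2(z)-1-2V(z)\le C\,\mathcal E(z),$$

*where*

$$\mathcal E(z)=\ell^{4+2b}z^{2-2b}+\ell^{2+2b}\log z+\Xi\,\ell^3(\log z)^{2/3}+\ell^{2+\alpha}(\log z)^{-1/3}.$$

**Theorem 2.2.** *Under the same assumptions, $\sigma_I^2(z)-1\sim2V(z)$ as $z\to\infty$. More precisely:*

*(i) If $1<\alpha<2$, then $\sigma_I^2-1\sim Az^{-\zeta}$, where $\beta=(4-\alpha)/\gamma$, $\zeta=\beta+1-\alpha$ and*

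$$A=\frac{4\pi c_\alpha\Gamma(\beta)}{\gamma}\Big(\frac{1+\gamma}\mu\Big)^{\beta}\times\begin{cases}\int_0^1(1-\tau)^{\alpha-2}(1+\gamma\tau)^{-\beta}d\tau&\text{(plane)},\\[2pt] \int_0^1(\tau(1-\tau))^{\alpha-2}d\tau&\text{(spherical)}.\end{cases}$$

*(ii) If $\alpha=5/3$, there are $c,C>0$ such that for all large $z$,*

$$c\,z^{-2\zeta}\le\sigma_I^2-1-Az^{-\zeta}\le C\,z^{-2\zeta}.$$

*(iii) Assume (H1). Let $\Upsilon=1$ for the plane wave and $\Upsilon=2(1+\alpha)^{1+2/\alpha}$ for the spherical wave. If $\alpha=1$, then $\sigma_I^2-1\sim6\Upsilon z^{-3}\log z$. If $\alpha<1$, then*

$$\sigma_I^2-1\sim\frac{4\pi^2c_\alpha\,\Gamma(1+2/\alpha)\,\Upsilon}{\alpha\,\Gamma(2+\alpha)\cos(\pi\alpha/2)}\;z^{-1-2/\alpha}.$$

**Kolmogorov turbulence.** Under (H1), scaling leaves one parameter, so that $z\to\infty$ is the general strong fluctuation limit. The Rytov variance is

$$\sigma_R^2=\frac{2^\alpha\Gamma(1+\alpha/2)\cos(\pi\alpha/4)}{1+\alpha/2}\,z^{1+\alpha/2}.$$

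For $\alpha=5/3$ we have $\zeta=11/15$, and (ii) reads

$$\sigma_I^2-1-A_R\,\sigma_R^{-4/5}\asymp\sigma_R^{-8/5},\qquad A_R\approx0.861\ \text{(plane)},\quad A_R\approx2.73\ \text{(spherical)}.$$

Hence (1.1) is correct, and the different exponents fitted in [9] cannot be the asymptotic ones in this model. The correction is positive and has relative order $\sigma_R^{-4/5}$, a number which is still about $0.2$ at $\sigma_R^2=60$. Such a term steepens a fit over a finite range. We do not claim a quantitative match with the simulations.

**Effect of the inner scale.** Under (H2) with $\alpha=5/3$ we get $\zeta=1/2$. This is the predicted behaviour $(\sigma_R^2Q^{7/6})^{-1/6}$ [1, 8], where $Q\propto z$ is the squared ratio of the Fresnel length to the inner scale. Here the medium is fixed and $z\to\infty$; uniformity in the inner scale is not claimed.

**Short and long times.** For $\alpha>1$ the scattering event may occur anywhere along the path. The constant $A$ diverges as $\alpha\downarrow1$. For $\alpha<1$ the event occurs within a distance of order $\ell^2$ from the receiver or from the point source.

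## 3 A transport model for the fourth moment

From now on the distance is called time. The lemmas and propositions of Sections 3–5 are proved in Section 6.

### 3.1 The jump process

Write $M(t,x,y)=\int e^{i\xi\cdot x}P(t,\xi,y)\,d\xi$ and $X=(\xi,y)$. We use the same symbol for an operator in the two representations. Equation (2.1) becomes

$$\partial_tP+\xi\cdot\nabla_yP+\psi(y)P=GP,\qquad GP(\xi,y)=\int g(k,y)P(\xi-k,y)\,dk .$$

A *path* on $[0,t]$ starts at $X_0$, moves by $\dot y=\xi$, and has velocity jumps $k_1,\dots,k_n$ at times $t_1<\dots<t_n$. Put $y_j=y(t_j)$ and $\mathcal A=\int_0^t\psi(y(s))ds$. Define $T(t)$ by

$$\int f\;T(t)P\,dX=\sum_{n\ge0}\int f(X(t))\,P(X_0)\;e^{-\mathcal A}\prod_{j=1}^ng(k_j,y_j)\;dX_0\,d\mathbf k\,d\mathbf t .\tag{3.1}$$

Subscripts such as $0$ or $\ge1$ on a sum over paths restrict the number of jumps.

Let $S$ be the exchange $x\leftrightarrow y$. In the variables $X$ it is a Fourier transform,

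$$SP(\xi,y)=(2\pi)^{-2}\int e^{i(\xi'\cdot y-\xi\cdot y')}P(\xi',y')\,d\xi'dy' .$$

It is a unitary involution, and $\|SP\|_\infty\le\|P\|_1$. We also use the bilinear pairing

$$[P,\tilde P]=\int P(-\xi,y)\tilde P(\xi,y)\,dX=(2\pi)^{-2}\int M\tilde M\,dx\,dy .$$

**Lemma 3.1.** *$T(t)$ is a positive contraction semigroup on $L^1$, $L^2$ and $L^\infty$. It commutes with $S$ and is symmetric for $[\cdot,\cdot]$. On $L^2$ it is the strong limit of the semigroups $T^\circ(t)$ of (2.1) as $\nu^\circ\to\nu$.*

### 3.2 Bounded times and regularized sources

Let $v=(x,y)$, $v_0=(x_0,y_0)$, $p\in\mathbb R^4$ and $0\le a\le1$. Set

$$K(t,v,v_0)=\big(T(t)\delta_{v_0}\big)(v),\qquad H(t,v;a,p)=\big(T(t)e^{i(ax\cdot y+p\cdot v)}\big)(v).$$

The superscript "free" refers to $\nu=0$.

**Lemma 3.2.** *$K$ and $H$ are well defined and continuous in $v,v_0,p$. They are the pointwise limits of their cut-off versions. For $t$ in a bounded interval, $t^2|K|+|H|\le C$ and*

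$$t^2|K-K^{\rm free}|\le Ct^{1+\alpha/4}\Big(1+\frac{|x|^2+|x_0|^2}t\Big).$$

*If $p=(c,0)$ with $c\in\mathbb R^2$, then also $|H-H^{\rm free}|\le Ct^{1+\alpha/4}(1+|x|^2/t)$.*

Let $\varphi_w$ be the centred Gaussian density on $\mathbb R^2$ with covariance $w^2\,\mathrm{Id}$, where $0<w\le1$. We replace the two sources by

$$P(0)=\varphi_w(\xi)e^{-w^2|y|^2/2}\quad\text{(plane)},\qquad P(0)=e^{-w^2|\xi|^2/2}\varphi_w(y)\quad\text{(spherical)},$$

and put $P(t)=T(t)P(0)$. These data correspond to $M(0)=e^{-w^2|v|^2/2}$ and $M(0)=(2\pi)^2\varphi_w(x)\varphi_w(y)$. Hence $SP(t)=P(t)$.

The receiver is represented by the spherical solution with a second parameter $w'$. We denote it by $P'$, and we put a prime on the functions built from it. By Lemma 3.2,

$$\rho(z)\big(1+\sigma_I^2(z)\big)=\lim_{w,w'\to0}[P'(0),P(z)].\tag{3.2}$$

**All constants below are independent of $w$ and $w'$.** Define

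$$m(t)=\sup_w\ \operatorname*{ess\,sup}_y\int P(t,\xi,y)\,d\xi ,$$

and write $m^{\rm sp}$ for this function in the spherical case.

**Lemma 3.3.** *(a) On bounded time intervals $m(t)\le C\rho(t)$. For all $t$, $m(t)\le\sup_{w,w'}[P'(0),P(t)]$.*

*Now let $P$ be spherical and $t\le1$. Let $Q_h(\xi,y)=h(\xi-ay)$, with $h\ge0$ and $0\le a\le1$.*

*(b) We have $[P(t),Q_h]\le C\int h$. If $t\ge w^2$, then*

$$[P_{\ge1}(t),Q_h]\le C\int h(c)\min\big(1,\;t+t^{1+\alpha}|c|^\alpha\big)\,dc .$$

*(c) If $t\ge w^2$, then $\int\min(1,|y-t\xi|^2)\,P(t,\xi,y)\,d\xi\le C(w^2t^{-2}+t^{-1+\alpha/4})$.*

### 3.3 The decomposition

Fix a small $\varepsilon\in(0,1)$, to be chosen in Section 6.4. A jump $k$ at position $y$ is *soft* if $|k|\le\varepsilon/\langle y\rangle$, and *hard* otherwise. Accordingly $g=g_{\rm s}+g_{\rm h}$ and $G=G_{\rm s}+G_{\rm h}$. A hard jump satisfies $\langle k\rangle\le C\langle y\rangle|k|$, so

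$$g_{\rm h}(k,y)\le C\min\big(|y|^2\langle y\rangle^2\langle k\rangle^{-\alpha},\ \langle y\rangle^4\langle k\rangle^{-2-\alpha}\big).\tag{3.3}$$

Let $U(t)$ be the part of (3.1) in which all jumps are soft. It is a semigroup, and reversing paths shows that it is symmetric for $[\cdot,\cdot]$. Set

$$D(t)=U(t)P(0),\qquad J=G_{\rm h}D,\qquad E=P-D,\qquad r=P-D-SD=E-SD .$$

Then $Sr=r$. Splitting paths at the last hard jump, or at the first, gives

$$E(t)=\int_0^tU(t-s)G_{\rm h}P(s)\,ds,\tag{3.4}$$

$$r(t)=T(t-t')r(t')+\int_{t'}^tT(t-s)(1+S)J(s)\,ds,\qquad 0<t'<t.\tag{3.5}$$

Write $[P'(0),P(z)]=[P'(z/2),P(z/2)]$ and insert $P=(1+S)D+r$ on both sides. Then substitute $r=E-SD$ in the terms linear in $r$ or $r'$. This gives the exact identity

$$[P'(0),P(z)]=2\mathcal M+\mathcal R,\tag{3.6}$$

where, with all functions taken at time $z/2$,

$$\mathcal M=[D',D]+[E',D]+[D',E],\qquad\mathcal R=[r',r]-2[D',SD].$$

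The term $\mathcal M$ is the total weight of the paths from source to receiver that have no hard jump in at least one half of $[0,z]$. In particular it contains every path with at most one jump. By (3.4),

$$\mathcal M=[P'(0),D(z)]+\int_0^{z/2}[P'(s),J(z-s)]\,ds+\int_0^{z/2}[P(s),J'(z-s)]\,ds.\tag{3.7}$$

## 4 Analysis of the multiple scattering term

We first record the estimates on soft paths. Let

$$\tilde q_s(k)=\nu(k)\min\big(1,|k|^2\langle s\rangle^{-2/\gamma}\big),\qquad\text{so that}\quad\int\tilde q_s\le C\langle s\rangle^{-1}.$$

**Lemma 4.1.** *Let $\rho,\ell,\Xi$ be evaluated at $t$.*

*(a) $\|D(t)\|_1\le C\rho\ell^2$ and $\int D(t,\xi,y)d\xi\le C\rho$.*

*(b) $\int|y|^2\langle y\rangle^4D(t)\,dX$ is at most $C\rho\ell^8$ if $t\le1$, and at most $C\rho\,\Xi\ell^4$ if $t\ge1$.*

*(c) $\|J(t)\|_2$ is at most $C\rho\ell^4$ if $t\le1$, and at most $C\rho\,\Xi\ell^2$ if $t\ge1$.*

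*(d) Let $t\ge1$. Put $a=0$ for the plane wave and $a=1/t$ for the spherical wave. Then $G_{\rm h}D_0(t)\le\rho\,Q_{h_0}$ and $G_{\rm h}D_{\ge1}(t)\le\rho\,Q_{h_1}$, where $h_0=C\tilde q_t*\varphi_{w_1}$ for some $w_1\le1$, and $\int h_1\le C\,\Xi\ell^2\log2t$.*

*(e) For all $s$, $U(s)\langle\cdot\rangle^4\le C\langle X\rangle^4$. For $t\ge1$, $\int_0^tU(s)\big(|y|^2\langle y\rangle^2\big)ds\le C\,\Xi\langle X\rangle^4$.*

These estimates show that single scattering dominates in $\mathcal M-\mathcal M_0$.

**Proposition 4.2.** *Let $z\ge4$, and let $\rho,\ell,\Xi$ be evaluated at $z$. Then $\mathcal M_0+\mathcal M_1\le C\rho$, and $\mathcal M_0+\mathcal M_1\to\rho(1+V(z))$ as $w,w'\to0$. Moreover,*

$$0\le\mathcal M_{\ge2}\le C\rho\big(\mathcal E(z)+w^2+w'^2\big)+C\,\Xi\ell^4\int_1^{z/2}\big(\rho\,m^{\rm sp}(s)+z^{-2}m(s)\big)\,ds .$$

*If $\alpha>1$ and $z$ is large, then $\liminf_{w,w'\to0}\mathcal M_{\ge2}\ge c\rho\,\ell^{4+2b}z^{2-2b}$.*

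## 5 Analysis of the remainder

A function invariant under $S$ loses a fixed fraction of its $L^2$ norm in time $t$, unless it concentrates on a dilate of

$$\Omega_t=\{|y|\le\ell(t),\ |\xi|\le\ell(t)/t\}.$$

**Lemma 5.1.** *For every $\theta>0$ there is $\Lambda$ such that, for all $t>0$,*

$$\|r(t)\|_2\le\theta\|r(t/2)\|_2+\Lambda\sup_{t/2\le s\le t}\|r(s)\|_{L^2(\Lambda\Omega_t)}+\Lambda\int_{t/2}^t\|J(s)\|_2\,ds .$$

On $\Lambda\Omega_t$ we use a pointwise bound.

**Lemma 5.2.** *For $t\le1$, $E(t,X)\le C\langle X\rangle^4$. For $t\ge1$,*

$$E(t,X)\le C\langle X\rangle^4\Big(1+\Xi(t)\sup_{1\le s\le t}m(s)\Big).$$

A bootstrap based on these two lemmas and on (3.6) gives the following.

**Proposition 5.3.** *For both sources, $m(t)\le C\rho(t)$ for all $t>0$, and $|\mathcal R|\le C\rho(z)\,\Xi(z)^2\ell(z)^4$ for $z\ge4$.*

Theorem 2.1 now follows. By Proposition 5.3, the integral term in Proposition 4.2 is $O(\rho\,\Xi\ell^4)$. Also $\Xi^2\ell^4\le C\mathcal E$. Divide (3.6) by $\rho(z)$, let $w,w'\to0$ and use (3.2). The same argument gives, for $\alpha>1$ and large $z$,

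$$\sigma_I^2-1-2V\ge c\,\ell^{4+2b}z^{2-2b}-C\,\Xi^2\ell^4.\tag{5.1}$$

## 6 Proofs

### 6.1 Proof of Lemma 3.1

The series (3.1) describes the Markov process with jump rate $g(k,y)dk$, up to its explosion time. Jumps with $|k|>1$ occur at a bounded rate. The function $g$ is even in $k$, and $\int_{|k|\le1}|k|^2g\,dk\le C$. So the sum of the other jumps is a martingale, bounded in $L^2$ on bounded time intervals. Hence $\xi$, $y$ and the total rate $\psi(y)$ are almost surely bounded on such intervals. There is no explosion, and $T(t)$ preserves mass.

For a cut-off spectrum, $F^\circ$ is bounded and nonnegative. Then (2.1) generates a contraction semigroup $T^\circ$ on $L^2$, which commutes with $S$ and is symmetric for the pairing. Its Dyson series is (3.1) with $\nu^\circ$. It preserves mass and constants, so it contracts $L^1$ and $L^\infty$.

Let $0\le P\in L^1\cap L^\infty$. Fatou's lemma gives $\liminf T^\circ P\ge TP$ pointwise. The masses are equal, so $T^\circ P\to TP$ in $L^1$. By the uniform $L^\infty$ bound, the convergence holds in $L^2$. All the stated properties pass to the limit. ∎

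### 6.2 Proof of Lemma 3.2

Rescale $v$ by $\sqrt t$. The time becomes $1$, the parameter $a$ becomes $at$, and the potential becomes $\lambda F$ with $\lambda=t^{1+\alpha/2}$. The spectrum of the new $F$ is still bounded by $C|k|^{-2-\alpha}$. We work first with a cut-off spectrum, and obtain bounds independent of the cut-off.

Split $F=F^{\rm lo}+F^{\rm hi}$ at $|k|=1$. The function $F^{\rm hi}$ is the Fourier transform of a measure dominated by a fixed finite measure. The function $F^{\rm lo}$ satisfies $0\le F^{\rm lo}\le C|x|^2$, and its derivatives of each order $\ge2$ are bounded. Nonnegativity then implies $|\nabla F^{\rm lo}|^2\le CF^{\rm lo}$.

**Wave packets.** For $Z=(x,y,\xi,\eta)\in\mathbb R^8$, let $e_Z$ be the normalized Gaussian of unit width with centre $(x,y)$ and frequency $(\xi,\eta)$. The free flow is $\Phi_sZ=(x+s\eta,y+s\xi,\xi,\eta)$.

Let $\|f\|_{N,Z}^2=\sum\|\mathsf Af\|_2^2$, where $\mathsf A$ runs over the monomials of degree $\le N$ in the position and momentum operators centred at $Z$. Integration by parts gives

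$$|(e_{Z'},f)|\le C_N\langle Z'-Z\rangle^{-N}\|f\|_{N,Z}.$$

Let $f$ solve (2.1) with potential $\lambda F^{\rm lo}$ and Schwartz data, and centre the monomials at $\Phi_sZ$. The commutator of $\mathsf A$ with $\partial_s-i\nabla_x\cdot\nabla_y$ is a combination of such monomials. Its commutator with $F^{\rm lo}$ is a combination of monomials multiplied by derivatives of $F^{\rm lo}$ of order $\ge1$. Therefore

$$\tfrac12\tfrac d{ds}\|\mathsf Af\|_2^2\le-\lambda\|\sqrt{F^{\rm lo}}\mathsf Af\|_2^2+C\lambda\|\sqrt{F^{\rm lo}}\mathsf Af\|_2\|f\|_{N,\Phi_sZ}+C\|f\|^2_{N,\Phi_sZ}\le C\|f\|_{N,\Phi_sZ}^2 .$$

So $\|f(s)\|_{N,\Phi_sZ}\le e^{Cs}\|f(0)\|_{N,Z}$.

Multiplication by a plane wave only shifts the centre of these norms. Expanding in $\lambda F^{\rm hi}$ and summing the Dyson series, we get

$$|(e_{Z'},T^\circ e_Z)|\le C_N\langle Z'-\Phi_1Z\rangle^{-N}+C_N\lambda\int\langle Z'-\Phi_1Z-W\rangle^{-N}\mathfrak m(dW),\tag{6.1}$$

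with a fixed finite measure $\mathfrak m$.

By Duhamel's formula and $F^{\rm lo}\le C|x|^2$, the zeroth term of the series differs from $T^{\rm free}e_Z$ by at most $C\lambda\langle(x,\eta)\rangle^2$ in $L^2$. Interpolate this with the decay bound. For any $\vartheta\in(0,1)$, it follows that (6.1) holds for $T^\circ-T^{\rm free}$ with its first term replaced by

$$C_{N,\vartheta}\,\lambda^\vartheta\langle(x,\eta)\rangle^2\langle Z'-\Phi_1Z\rangle^{-N}.\tag{6.2}$$

**Point values.** Let $f$ be $\delta_{v_0}$ or $e^{i(ax\cdot y+p\cdot v)}$. Then $|(e_Z,f)|\le Ce^{-c\,\mathrm{dist}(Z,\mathcal L)^2}$, where $\mathcal L$ is the affine four-plane $\{(x,y)=v_0\}$ or $\{(\xi,\eta)=(ay,ax)+p\}$. In both cases $\Phi_1\mathcal L$ is uniformly transversal to the plane associated with $\delta_v$. By (6.1), the integral

$$(T^\circ f)(v)=(2\pi)^{-8}\iint e_{Z'}(v)\,(e_{Z'},T^\circ e_Z)\,(e_Z,f)\,dZ\,dZ'$$

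converges absolutely and is bounded, uniformly in all shifts of the planes.

Dominated convergence gives continuity in $v,v_0,p$, and convergence as $\nu^\circ\to\nu$. By Fubini's theorem, the limit represents $T$ on those integrable superpositions of such $f$ that lie in $L^2$. This defines $K$ and $H$.

The contribution of (6.2) is at most $C\lambda^\vartheta\langle(x_*,\eta_*)\rangle^2$, where $Z_*\in\mathcal L$ is the point that $\Phi_1$ sends to position $v$. For $K$ we have $x_*=x_0$ and $\eta_*=x-x_0$. For $H$ with $p=(c,0)$ we have $\eta_*=ax_*$ and $x_*=x/(1+a)$. Choose $\vartheta$ so that $\lambda^\vartheta=t^{1+\alpha/4}$, and undo the scaling. ∎

### 6.3 Proof of Lemma 3.3

(a) We have $\int P\,d\xi=M(t,0,y)$, and $M$ is a Gaussian average of $H$ or of $(2\pi)^2K$. This gives the first bound, and the continuity of $M$. Since $P\ge0$, the function $M(t,\cdot,y)$ is positive definite for every $y$. By symmetry,

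$$M(t,0,y)=M(t,y,0)\le M(t,0,0)=\lim_{w'\to0}[P'(0),P(t)].$$

(b) By the symmetry of $T$,

$$[P(t),Q_h]=\iint h(c)\,H(t,v;a,(c,0))\,\varphi_w(x)\varphi_w(y)\,dv\,dc .$$

To justify this, take $h$ bounded and integrable, multiply $Q_h$ by a wide Gaussian in $y$, and use monotone convergence and the continuity of $H$ in $p$. The first bound follows.

For $t\ge w^2$ the same formula gives $|[P-P^{\rm free},Q_h]|\le Ct\int h$. Next, with $y_0=y-t\xi$,

$$0\le P^{\rm free}-P_0\le C\varphi_w(y_0)\,t\,(|y_0|+t|\xi|)^\alpha .$$

In the pairing with $Q_h$, the argument of $h$ is $c=-(1+at)\xi-ay_0$. Thus $|\xi|\le|c|+|y_0|$ and $d\xi\le dc$. Hence

$$[P^{\rm free}-P_0,Q_h]\le C\int h(c)\,(t+t^{1+\alpha}|c|^\alpha)\,dc .$$

Add the two estimates, and use the first bound on the set where $t+t^{1+\alpha}|c|^\alpha>1$.

(c) The integral is comparable to

$$\int\big(1-e^{-|y-t\xi|^2/2}\big)P\,d\xi=M(t,0,y)-\int\varphi_1(c)\,e^{-ic\cdot y}M(t,tc,y)\,dc .$$

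By Lemma 3.2 this differs from its free value by $O(t^{-1+\alpha/4})$. The free value is at most $\frac12\int|y-t\xi|^2\varphi_w(y-t\xi)d\xi=w^2t^{-2}$. ∎

### 6.4 Proof of Lemma 4.1

We dominate the soft jumps by jumps whose law does not depend on the position.

Consider a soft path on $[0,t]$, and put $t_0=0$ and $t_{n+1}=t$. Flight $j$ has duration $s_j=t_{j+1}-t_j$, and we set $\sigma_j=s_{j-1}+s_j$. Let $i$ be the index of the longest flight, so that $s_i\ge t/(n+1)$. Let $Y(s)$ be the affine function that equals $y(s)$ on this flight. We write $a\preceq a'$ for $a\le C\big((n+1)(1+\mathcal A)\big)^Ca'$.

**Geometry.** On a quarter of each flight, $|y|$ is at least half of its maximum over that flight. Hence $\sum_j\sigma_j\psi(y_j)\le C\mathcal A$, and

$$|y|\preceq\ell(s_j)\ \text{ on flight }j,\qquad|Y|\preceq\ell(t)\ \text{ on }[0,t].\tag{6.3}$$

Any two velocities of the path differ by at most $n$. Suppose the path passes through $X=(\xi,y)$ and reaches $|y(s)|=R\ge2\langle y\rangle$. It then spends a time at least $R/(2|\xi|+2n)$ in $\{|y(s)|\ge R/2\}$, so $R^{1+\alpha}\le C\mathcal A(|\xi|+n)$. Thus

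$$\sup_s|X(s)|\preceq\langle X\rangle\quad\text{for every point }X\text{ of the path}.\tag{6.4}$$

For $t\ge1$, apply this with $X$ on flight $i$ and combine with (6.3):

$$|y|\preceq\langle s_j\rangle^{-1/\gamma}\ \text{ on flight }j\qquad(t\ge1).\tag{6.5}$$

For $t\le1$ we have $|y|\le|Y|+n\preceq\ell(t)$ throughout.

**Weights.** We have $g_{\rm s}\le C|y|^2|k|^{-\alpha}$, with $|k|\le\varepsilon$ and $|k||y|\le\varepsilon$ on its support. Also $|y|^2e^{-c\sigma\psi(y)}\le C\ell(\sigma)^2$. Therefore, for the product over any subset of the jumps,

$$e^{-\mathcal A/2}\prod_jg_{\rm s}(k_j,y_j)\le\prod_jq_{\sigma_j}(k_j),\qquad q_\sigma(k)=\frac{C\,\mathbf 1_{|k|\le\varepsilon}}{|k|^{\alpha}}\min\Big(\ell(\sigma)^2,\frac{\varepsilon^2}{|k|^2}\Big).\tag{6.6}$$

With $C$ independent of $\varepsilon$,

$$\int q_\sigma\le C\varepsilon^{2-\alpha}\kappa(\sigma),\qquad\kappa(\sigma)=\min(\sigma^{-1},\sigma^{-2/\gamma}).$$

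The unused factor $e^{-\mathcal A/2}$ absorbs the powers of $1+\mathcal A$ hidden in $\preceq$. It also localizes. With $\omega(y)=\langle y\rangle^{-3}$,

$$|y|\preceq\ell\quad\Longrightarrow\quad e^{-\mathcal A/8}\le C(n+1)^C\omega(y/\ell).\tag{6.7}$$

**Time integrals.** We use the identity behind Hilbert's inequality:

$$\int_0^\infty\frac{s^{-\vartheta}\,ds}{s+s'}=\frac{\pi\,s'^{-\vartheta}}{\sin\pi\vartheta},\qquad0<\vartheta<1.$$

First,

$$\int_{0<t_1<\dots<t_n<t}\ \prod_{j=1}^n\sigma_j^{-1}\,d\mathbf t\le C^n\quad\text{for all }t.\tag{6.8}$$

By homogeneity take $t=1$. For given $i$, each of the at most two factors containing $s_i$ is bounded by $n+1$. Use the other $s_j\in(0,1)$ as variables. In each of the two remaining chains, insert $1\le s^{-1/2}$ at one end and apply the identity repeatedly with $\vartheta=1/2$. The total is at most $4(n+1)^3\pi^n$.

Second, for $t\ge1$,

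$$\int_{(0,t)^{n+1}}f(s_0)\prod_{j=1}^n\kappa(\sigma_j)\,d\mathbf s\le\begin{cases}C^{n+1}\,\Xi(t),&f(s)=\langle s\rangle^{-2/\gamma},\\ C^{n+1}\,\Xi(t)\log2t,&f(s)=\langle s\rangle^{-1}.\end{cases}\tag{6.9}$$

Indeed, let $\chi(s)=1+s^{-1/2}$ under (H1), where $\kappa$ is integrable at infinity. Let $\chi(s)=(t/s)^{\delta_0}$ under (H2). Then $\chi\ge1$ on $(0,t)$, and $\int_0^t\kappa(s+s')\chi(s)ds\le C\chi(s')$. Integrating $s_n,\dots,s_1$ in turn leaves $C^n\int_0^tf\chi$, which gives (6.9). The same bound holds with $f(s_n)$.

Every sum over $n$ in this subsection and the next is dominated by $\sum_n(n+1)^CC^n\varepsilon^{(2-\alpha)(n-2)}$. We fix $\varepsilon$ so that this converges.

**(a)** Fix the jumps and their times. Under $P(0)dX_0$, the variable $y_0+t\xi_0$ has density at most $\rho(t)$. Both $y(t)$ and $Y(t)$ are fixed translates of this variable. With (6.6) and (6.8), the statement for $y(t)$ gives the second bound. By (6.3) and (6.7), the statement for $Y(t)$ gives

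$$\int P(0,X_0)\,e^{-\mathcal A/8}\,dX_0\le C(n+1)^C\rho\ell^2,\tag{6.10}$$

and the first bound follows.

**(b)** For $t\le1$, the weight $|y|^2\langle y\rangle^4$ is $\preceq\ell^6$. For $t\ge1$ and $i=n$, it is $\preceq\ell^2$. In both cases we conclude as in (a).

Let $t\ge1$ and $i<n$. By (6.5), the weight is $\preceq\langle s_n\rangle^{-2/\gamma}$. Jump $i+1$ ends the longest flight, so $\int q_{\sigma_{i+1}}\le C(n+1)^C\ell^2$. Integrate $X_0$ by (6.10). With $t_{i+1}$ fixed, integrate $t_1,\dots,t_i$ by (6.8). Then integrate $s_{i+1},\dots,s_n$ by (6.9). The result is $C\rho\,\Xi\ell^4$.

**(c)** By (3.3), $\|g_{\rm h}(\cdot,y)\|_2^2\le\psi(y)\sup_kg_{\rm h}\le C|y|^2\langle y\rangle^4$. Young's inequality in $\xi$ and (a) give

$$\|J\|_2^2\le C\rho\int|y|^2\langle y\rangle^4D\,dX .$$

Now use (b).

**(d)** Regard $G_{\rm h}$ as an additional jump $k_{n+1}$ at time $t$. By (6.5), its weight is $\preceq\tilde q_{s_n}(k_{n+1})$. After (6.6), no weight depends on $X_0$. In terms of the final point $(\xi,y)$, the initial density is at most

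$$\varphi_w\Big(\xi-\sum k_j\Big)\quad\text{(plane)},\qquad t^{-2}\varphi_{w/t}\Big(\xi-\frac yt-\sum\frac{t_j}tk_j\Big)\quad\text{(spherical)}.$$

Each is $\rho$ times a probability density in $\xi-ay$. The case $n=0$ gives $h_0$.

For $n\ge1$, $\int h_1$ is bounded by the integral of the weights over the jumps and times. If $i<n$, argue as in (b) with $f=\langle s\rangle^{-1}$; this gives $C\,\Xi\ell^2\log2t$. If $i=n$, then up to powers of $n$ the additional jump contributes $1/t$, jump $n$ contributes $\ell^2$, and the integral over $t_n$ contributes $t$. The earlier jumps are handled by (6.8).

**(e)** $U(s)f(X)$ is the sum of $f(X_0)$ over the weighted soft paths that end at $X$. The first bound follows from (6.4), (6.6) and (6.8). For the second, (6.3) and (6.4) give $|y_0|^2\langle y_0\rangle^2\preceq\langle X\rangle^4\langle s_0\rangle^{-2/\gamma}$, and we use (6.9). ∎

### 6.5 Proof of Proposition 4.2

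Parametrize a path on $[0,z]$ by its jumps, their times, $c'=y(z)$, and $c=\xi_0$ (plane) or $c=y_0$ (spherical). The source and the receiver contribute the measure $\rho\,\varphi_w(c)\varphi_{w'}(c')\,dc\,dc'$, times Gaussian factors that are at most $1$ and tend to $1$.

The path with $c=c'=0$ and no jump has weight $1$. With one jump, it has $y_1=-\bar tk$, and its weight is the integrand of (2.3). For all $c,c'$, the weight of a path with one jump is at most $C\tilde q_z(k)$, since $\sigma_1=z$. Dominated convergence proves the assertions on $\mathcal M_0+\mathcal M_1$.

**Soft paths with $n\ge2$.** Fix $c,c'$ and keep the notation of Section 6.4. Let $d_j=z-t_j$ for $j>i$, and $d_j=t_j$ for $j\le i$. Let $\tau_j=d_j$, except that $\tau_j=z$ for $j\le i$ in the plane case.

Put $Y_+=Y(z)$. Put $Y_-=Y(0)$ in the spherical case and $Y_-=Y(0)-Y(z)$ in the plane case. Then

$$Y_+=c'-\sum_{j>i}\tau_jk_j,\qquad Y_-=\tilde c-\sum_{j\le i}\tau_jk_j,$$

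with $\tilde c=c$ or $\tilde c=-zc$ respectively. By (6.3) and (6.7), we may insert the factor $\omega(Y_+/\ell)\,\omega(Y_-/\ell)$ in the weight.

We mark two jumps. For these we use $g_{\rm s}(k,y)\le C|y|^2|k|^{b-2}$, which holds because $b\le2-\alpha$. For the others we use (6.6). Since $0<b<1$, we have $|k|^{b-2}*|k|^{b-2}=C|k|^{2b-2}$. Hence, uniformly in $y$,

$$\int\frac{\omega((y+\tau k)/\ell)}{|k|^{2-b}}\,dk\le C\Big(\frac\ell\tau\Big)^b,\qquad\iint\frac{\omega((y+\tau k+\tau'k')/\ell)}{|k|^{2-b}|k'|^{2-b}}\,dk\,dk'\le C\Big(\frac{\ell^2}{\tau\tau'}\Big)^b .$$

We integrate the marked jumps first, using these bounds and $\tau_j\ge d_j$. We then integrate the unmarked jumps. Their times lie in the three intervals determined by the marked times, and (6.8) applies in each. It remains to choose the marks and integrate their times.

* Suppose $0<i<n$. Mark the two ends of flight $i$, where $|y|\preceq\ell$. The contribution is at most
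$$C\Big(\ell^{2+b}\int_0^zs^{-b}ds\Big)^2=C\ell^{4+2b}z^{2-2b}.$$

* Suppose $i=0$. Mark jump $1$, where $|y_1|\preceq\ell$. One of the flights $1,\dots,n$ lasts at least $d_1/n$. Since $n\ge2$, one of its ends is a jump $j\ge2$, which we also mark. By (6.5), $|y_j|\preceq\langle d_1\rangle^{-1/\gamma}$. The contribution is at most
$$C\ell^{2+2b}\int_0^z\langle s\rangle^{-2/\gamma}s^{-b}\int_0^ss'^{-b}\,ds'\,ds\le C\ell^{2+2b}\big(\log z+\ell^2z^{2-2b}\big).$$

The case $i=n$ is symmetric to $i=0$. Thus $[P'(0),D_{\ge2}(z)]\le C\rho\,\mathcal E$.

**Hard jumps at long times.** Consider the first integral in (3.7). By (3.3) and Lemma 4.1(b),

$$[P'(s),J(z-s)]\le m^{\rm sp}(s)\int\sup_\xi J(z-s)\,dy\le C\rho\,\Xi\ell^4\,m^{\rm sp}(s).\tag{6.11}$$

The range $s\ge1$ gives the corresponding term in the statement. Let $s_*=\ell(\log z)^{-2/3}$. Since $m^{\rm sp}(s)\le Cs^{-2}$ for $s\le1$, the range $s_*\le s\le1$ gives at most $C\rho\,\Xi\ell^3(\log z)^{2/3}$.

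**Hard jumps at short times.** For $s\le s_*$, the part of the integrand with at least two jumps is

$$[P'(s),G_{\rm h}D_{\ge1}(z-s)]+[P'_{\ge1}(s),G_{\rm h}D_0(z-s)].$$

Apply Lemmas 4.1(d) and 3.3(b). The first term is at most $C\rho\,\Xi\ell^2\log z$. The second is at most $C\rho$ if $s\le w'^2$. If $s\ge w'^2$, it is at most

$$C\rho\Big(\frac sz+\int\frac{\min(1,|k|^2)}{|k|^{2+\alpha}}\min(1,s^{1+\alpha}|k|^\alpha)\,dk\Big)\le C\rho\Big(\frac sz+s^{1+\alpha}\log\frac2s\Big).$$

Since $1/z\le\ell^\alpha$, the integral over $[0,s_*]$ is at most

$$C\rho\big(\Xi\ell^3(\log z)^{1/3}+w'^2+\ell^{2+\alpha}(\log z)^{-1/3}\big).$$

For a spherical source, the second integral in (3.7) is the first with $w$ and $w'$ exchanged. For a plane source, the argument of (6.11) bounds it by $Cz^{-2}\,\Xi\ell^4\int_0^{z/2}m$, and $m\le C$ on $[0,1]$. This proves the upper bound.

**Lower bound.** By Fatou's lemma we may take $c=c'=0$. Keep only the paths with two jumps, at times in $[z/3,2z/3]$, such that $|zk_j/\ell-(1,0)|\le1/2$. Each $-y_j$ is then a combination of $k_1$ and $k_2$ with positive coefficients of order $z$.

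Hence $|k_j\cdot y_j|\asymp\ell^2/z$ and $\mathcal A\le C$, and both jumps are soft for large $z$. Each jump, integrated over its size and time, contributes at least

$$c\,(\ell^2/z)^2(\ell/z)^{-\alpha}z=c\,\ell^{2+b}z^{1-b}.\qquad∎$$

### 6.6 Proof of Lemma 5.1

Fix $\tau>0$, and put $R=64$ and $L_0=R\ell(\tau)$. Let $f(s)=T^\circ(s)f(0)$, with $Sf(0)=f(0)$ and $\|f(0)\|_2=1$. Here $\nu^\circ$ equals $\nu$ outside a sufficiently small disc and vanishes inside it. Set

$$\mathsf d=1-\|f(\tau)\|_2^2=2\int_0^\tau\|\sqrt{F^\circ}f\|_2^2\,ds,\qquad\mathrm{av}(\mathcal O)=\frac1\tau\int_0^\tau\|\mathbf 1_{\mathcal O}f(s)\|_2^2\,ds .$$

**Where the potential is large.** Let $\mathcal K=\{k_0\le|k|\le2k_0\}$, where $\Theta\ge1/2$ on $[0,2k_0]$. The subset of $\mathcal K$ where $1-\cos k\cdot x<\vartheta\min(1,|x|^2)$ has measure $O(\sqrt\vartheta)$, uniformly in $x$. Hence

$$\int_{\mathcal K}(1-\cos k\cdot x)(1-\cos k\cdot y)\,dk\ge c\min(1,|x|^2)\min(1,|y|^2).$$

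If (H1) holds or $L_0\ge1$, use the annulus $\mathcal K/L_0$. It gives $F^\circ\ge cL_0^\alpha\ge c/\tau$ for $|x|,|y|\ge L_0$.

In the remaining case, (H2) holds and $\tau>R^2$. Then $\mathcal K$ itself gives $F^\circ\ge cL_0^2\ge c/\tau$ for $|x|,|y|\ge L_0$, outside the core $\{|x|,|y|\le1\}$.

In all cases, the region where $F^\circ\ge c/\tau$ has $\mathrm{av}\le C\mathsf d$.

**A multiplier.** Let $\Psi$ be odd and continuous, equal to the identity on $[0,1]$, linear on $[1,R+1]$, and zero beyond. Let $y_\parallel$ and $y_\perp$ be the components of $y$ along and across $\xi$. For $L,W>0$ put

$$\mathsf a(\xi,y)=\frac L{|\xi|}\,\Psi(y_\parallel/L)\,\mathbf 1_{|y_\perp|\le L}\,\mathbf 1_{|\xi|\ge W}.$$

Then $|\mathsf a|\le L/W$, the support of $\mathsf a$ lies in $|y|\le CL$, and

$$\xi\cdot\nabla_y\mathsf a\ge\mathbf 1_{|y|\le L,\,|\xi|\ge W}-1/R .$$

Integrate over $[0,\tau]$ the identity

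$$\tfrac d{ds}(\mathsf af,f)=((\xi\cdot\nabla_y\mathsf a)f,f)-2\,\mathrm{Re}\,(\sqrt{F^\circ}\mathsf af,\sqrt{F^\circ}f).$$

Using $F^\circ\le2\psi(y)$, and writing $\psi(L)$ for the value of $\psi$ at radius $L$, we get

$$\mathrm{av}(|y|\le L,|\xi|\ge W)\le\frac1R+\frac{2L}{W\tau}+\frac{CL}W\sqrt{\frac{\psi(L)\,\mathsf d}\tau}.\tag{6.12}$$

Take $L=L_0$ and $W=RL_0/\tau$. This gives

$$\mathrm{av}(|y|\le L_0)\le3/R+C\sqrt{\mathsf d}+\mathrm{av}(R^2\Omega_\tau).$$

By symmetry, the same bound holds for $\mathrm{av}(|x|\le L_0)$.

When the core is present, $\tau>R^2$, and we take $L=1$ and $W=1/R$. The right side of (6.12) is again at most $3/R+C\sqrt{\mathsf d}$. The operator $\mathbf 1_{|x|\le1}\mathbf 1_{|\xi|\le1/R}$ on $L^2(\mathbb R^2)$ has Hilbert–Schmidt norm $1/(2R)$. So the core has $\mathrm{av}\le7/R+C\sqrt{\mathsf d}$.

**Contraction.** Summing over the regions,

$$1-\mathsf d\le13/R+C\sqrt{\mathsf d}+2\,\mathrm{av}(R^2\Omega_\tau).$$

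Thus either $\mathsf d\ge c$ or $\mathrm{av}(R^2\Omega_\tau)\ge1/4$. Without the normalization, this gives

$$\|f(\tau)\|_2\le(1-c)\|f(0)\|_2+2\,\mathrm{av}(R^2\Omega_\tau)^{1/2},$$

with $c>0$ independent of $\tau$. By Lemma 3.1 this inequality passes to $T$.

Choose $N$ with $(1-c)^N\le\theta$, and let $\tau=t/(2N)$. Then $R^2\Omega_\tau\subset\Lambda\Omega_t$ for some $\Lambda=\Lambda(N)$. Apply the inequality on the $N$ successive subintervals of $[t/2,t]$, each time with the current value of $r$ as datum. By (3.5), $f$ differs from $r$ in $L^2$ by at most $2\int_{t/2}^t\|J\|_2$. The lemma follows. ∎

### 6.7 Proof of Lemma 5.2

By (3.3), $G_{\rm h}P(s)\le C|y|^2\langle y\rangle^2m(s)$. With (3.4) and Lemma 4.1(e), this handles $s\ge1$. For $s\le1$ it is enough to prove that

$$G_{\rm h}P(s)\le\mathsf b(s)\langle X\rangle^4,\qquad\int_0^1\mathsf b\le C .$$

For the plane wave this follows from $m\le C$.

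Consider the spherical wave. For $s\le w^2$ we have $G_{\rm h}P\le\psi(y)\|P\|_\infty\le C\langle y\rangle^2w^{-2}$. For $s\ge w^2$ we claim that

$$g_{\rm h}(\xi-\xi',y)\le C\langle X\rangle^4\big(\min(1,|y-s\xi'|^2)+s^{1+\alpha/2}\big).$$

If $|y|\le2|y-s\xi'|$, this follows from the first bound in (3.3). Otherwise $|y|\le2s|\xi'|\le Cs\langle\xi\rangle\langle k\rangle$, with $k=\xi-\xi'$. Then (3.3) gives

$$g_{\rm h}\le C\langle X\rangle^4\min\big(s^2\langle k\rangle^{2-\alpha},\langle k\rangle^{-2-\alpha}\big)\le C\langle X\rangle^4s^{1+\alpha/2}.$$

This proves the claim. By Lemma 3.3(a) and (c), we may take $\mathsf b(s)=C(w^2s^{-2}+s^{-1+\alpha/4})$ for $s\ge w^2$. The integral of $\mathsf b$ is bounded uniformly in $w$. ∎

### 6.8 Proof of Proposition 5.3

We use $|r|\le E+\|D\|_1$ throughout.

**Small times.** By Lemmas 4.1, 5.1 and 5.2, there is an exponent $N$, independent of $\theta$, such that

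$$\|r(t)\|_2\le\theta\|r(t/2)\|_2+C_\theta t^{-N},\qquad t\le1 .$$

The quantity $\sup_{t\le1}t^N\|r(t)\|_2$ is finite, because $\|r(t)\|_2\le3\|P(0)\|_2$. Taking $\theta=2^{-N-1}$ shows that it is at most $2C_\theta$. Hence $\|r(1)\|_2\le C$, uniformly in $w$. By (3.5) and Lemma 4.1(c), for $t\ge1$,

$$\|r(t)\|_2\le C\quad\text{(spherical)},\qquad\|r(t)\|_2\le Ct\quad\text{(plane)}.\tag{6.13}$$

**Conditional decay.** Suppose that $m$ is bounded on $[1,\infty)$ for the source under consideration. For $t\ge2$ and $t/2\le s\le t$, Lemma 5.2 gives $|r(s)|\le C_\Lambda\Xi(t)$ on $\Lambda\Omega_t$. Also $|\Omega_t|^{1/2}=\pi\ell^2/t\le\pi t\rho\,\ell^2$. So Lemma 5.1 gives

$$\|r(t)\|_2\le\theta\|r(t/2)\|_2+C_\theta\,t\rho(t)\,\Xi(t)\ell(t)^2 .$$

The last term is a fixed power of $t$. For small $\theta$, induction over dyadic intervals yields

$$\|r(t)\|_2\le C\,t\rho(t)\,\Xi(t)\ell(t)^2,\qquad t\ge1.\tag{6.14}$$

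**Bootstrap.** By Lemma 4.1(a),

$$|[D',SD]|\le\|D'\|_1\|D\|_1\le Cz^{-2}\rho\ell^4.\tag{6.15}$$

Take first the spherical source. Lemma 3.3(a), identity (3.6) and Proposition 4.2 give, for $z\ge4$,

$$m^{\rm sp}(z)\le Cz^{-2}\Big(1+z\,\Xi\ell^4\sup_{[1,z]}m^{\rm sp}\Big)+\sup_w\|r(z/2)\|_2^2 .$$

The function $m^{\rm sp}$ is locally bounded, $z\,\Xi\ell^4\to0$, and the last term is bounded by (6.13). Hence $m^{\rm sp}$ is bounded on $[1,\infty)$. So (6.14) holds for the spherical source, and the same inequality then gives $m^{\rm sp}(z)\le Cz^{-2}$.

Take next the plane source. By (6.13) for $r$ and (6.14) for $r'$, we have $|[r',r]|\le C\,\Xi\ell^2\le C$. As before,

$$m(z)\le C+Cz^{-1}\,\Xi\ell^4\sup_{[1,z]}m .$$

So $m$ is bounded, and (6.14) holds here too.

For both sources, (6.14) gives $|[r',r]|\le C\rho\,\Xi^2\ell^4$. Together with (6.15), this is the bound on $\mathcal R$. ∎

### 6.9 Proof of Theorem 2.2

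Substituting $y=\bar tk$ in (2.3),

$$V=c_\alpha\int_0^z\bar t^{\,\alpha}\int2\Big(1-\cos\frac{|y|^2}{\bar t}\Big)\,\Theta\Big(\frac{|y|}{\bar t}\Big)\,\frac{e^{-\mathcal A(t,y)}}{|y|^{2+\alpha}}\,dy\,dt .$$

Here $\mathcal A\asymp z\psi(y)$. Put $h(\tau)=(1+\gamma\tau)/(1+\gamma)$ for the plane wave, and $h=1/(1+\gamma)$ for the spherical wave. Then $\mathcal A=\mu z\,h(t/z)|y|^\gamma$, exactly under (H1) and up to $O(z|y|^4)$ under (H2).

**The case $\alpha>1$.** With $\vartheta=|y|^2/\bar t$, replace $2(1-\cos\vartheta)\Theta$ by $\vartheta^2$. The error is at most

$$C\min(\vartheta^2,\vartheta^4)+C\vartheta^2\min(1,|y|/\bar t).$$

Its integral against $\bar t^{\,\alpha}dt$ is $O(|y|^{2+2\alpha}+|y|^{3+\alpha})$, so it changes $V$ by $O(\ell^3)$. Replacing $\mathcal A$ by $\mu zh|y|^\gamma$ then makes a relative error $O(1/z)$. Since

$$\int|y|^{2-\alpha}e^{-\mu zh|y|^\gamma}dy=\frac{2\pi}\gamma\,\Gamma(\beta)\,(\mu zh)^{-\beta},$$

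we obtain

$$2V=Az^{-\zeta}\big(1+O(1/z)\big)+O(\ell^3),\qquad z^{-\zeta}=\ell^{2+b}z^{1-b}.\tag{6.16}$$

The first term of $\mathcal E$ is $z^{-2\zeta}$. The other terms, divided by $z^{-\zeta}$, are $O(\Xi z^{1-\alpha}\log z)=o(1)$. This proves (i).

Let $\alpha=5/3$. Under (H1), $2\zeta=22/15$, and all other errors in Theorem 2.1, (5.1) and (6.16) are $O(z^{-8/5}\log z)$. Under (H2), $2\zeta=1$, and they are $O(z^{-4/3}\log z)$. So Theorem 2.1 and (5.1) give (ii).

**The case $\alpha\le1$.** Scaling $y$ by $\ell$ gives

$$V=\ell^\alpha\int_0^z\mathcal V\big(\bar t/\ell^2,h(t/z)\big)\,dt,\qquad\mathcal V(s,h)=c_\alpha s^\alpha\int2\Big(1-\cos\frac{|y|^2}s\Big)\frac{e^{-h|y|^\alpha}}{|y|^{2+\alpha}}\,dy .$$

Uniformly for $1/2\le h\le1$, the function $\mathcal V$ is bounded, and

$$\mathcal V(s,h)\sim\frac{2\pi c_\alpha}\alpha\,\Gamma\Big(\frac4\alpha-1\Big)\,h^{1-4/\alpha}s^{\alpha-2}\qquad(s\to\infty).$$

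Thus $V$ is dominated by the ends of $[0,z]$ at which $\bar t$ vanishes. The plane wave has one such end, with $h=1$. The spherical wave has two, with $h=1/(1+\alpha)$.

For $\alpha=1$ we have $2\pi c_1=1/2$ and $\mathcal V\sim h^{-3}/s$. To leading order, each end contributes $h^{-3}\ell^3\log(z/\ell^2)=3h^{-3}z^{-3}\log z$.

For $\alpha<1$, dominated convergence shows that each end contributes, to leading order,

$$\ell^{2+\alpha}\int_0^\infty\mathcal V(s,h)\,ds=\frac{2\pi^2c_\alpha\Gamma(1+2/\alpha)}{\alpha\,\Gamma(2+\alpha)\cos(\pi\alpha/2)}\,(hz)^{-1-2/\alpha}.$$

Here we used $\int_0^\infty(1-\cos\vartheta)\vartheta^{-2-\alpha}d\vartheta=\pi/\big(2\Gamma(2+\alpha)\cos(\pi\alpha/2)\big)$.

Finally, $b=3/4$ gives

$$\mathcal E=O\big(\ell^3(\log z)^{2/3}+\ell^{2+\alpha}(\log z)^{-1/3}\big)=o(V).$$

This proves (iii). ∎

## 7 Conclusion

For plane and spherical waves in the white-noise paraxial model, the approach of the scintillation index to one is governed by a single scattering event, counted twice because of the exchange symmetry. This proves the strong scintillation law for Kolmogorov turbulence, with and without an inner scale, and gives the sign and order of its first correction. Without an inner scale, the law changes at $\alpha=1$.

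The proof relies on the positivity of the transport equation for $P$. We do not have this structure for moments of order six and higher, or for the pointwise intensity of a beam of finite width. The corresponding sharp rates are not addressed here, nor are the steep spectra $\alpha\ge2$.
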